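\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mb}{\partial_*}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Stab}{Stab}

\title[Sigma-compactness and its complexity]{Sigma-compactness of Morse boundaries in geodesic spaces and its complexity for finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

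\begin{document}

\begin{abstract}
He, Spriano and Zbinden proved that Morse local-to-global groups have strongly $\sigma$-compact Morse boundary, and Abbott and Zbinden proved the converse. We remove the group from the first result. An arbitrary geodesic space is Morse local-to-global exactly when countably many gauges control its Morse segments, and exactly when finitely many values of each gauge already force uniform Morseness. The number of values needed obeys no bound, even a transfinite one. In fact, $\sigma$-compactness of the Morse boundary is a complete coanalytic property of marked groups and a $\Pi^1_1$-complete property of finite presentations.
\end{abstract}

\maketitle

\section{Introduction}

The Morse boundary $\mb X$ of a proper geodesic space \cite{Cor} is a direct limit of compact strata, one for each Morse gauge. It is \emph{strongly $\sigma$-compact} if countably many of these strata are cofinal. He, Spriano and Zbinden \cite[Theorem~A]{HSZ} proved that this holds for every finitely generated group with the \emph{Morse local-to-global} (MLTG) property of \cite{RST}, and they obtained the converse for $C'(1/9)$ groups. Dru\c{t}u, Spriano and Zbinden \cite{DSZ} proved the converse for cobounded spaces with a weak form of the MLTG property. Most recently, Abbott and Zbinden \cite{AZ} showed that the MLTG property, $\sigma$-compactness and strong $\sigma$-compactness are equivalent for all finitely generated groups.

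In both \cite{HSZ} and \cite{AZ}, the countable family of strata comes from counting the finite automata of \cite{CRSZ}, which read words in a finite generating set. Our first theorem needs no group action, no properness and no bounded geometry, and it identifies the countable family. Write $\mu_\gamma$ for the optimal Morse gauge of a path $\gamma$ (Definition~\ref{def:morse}).

\begin{thmintro}\label{thm:spaces}
For every geodesic metric space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has the MLTG property.
\item For every Morse gauge $M$ there is $k$ such that the geodesic segments $\gamma$ satisfying $\mu_\gamma(q)\le M(q)$ for $q=1,\dots,k$ are uniformly Morse.
\item There are Morse gauges $N_1,N_2,\dots$ such that for every Morse gauge $M$ there is $n$ for which all $M$--Morse geodesic segments are $N_n$--Morse.
\end{enumerate}
In particular, every proper geodesic MLTG space has strongly $\sigma$-compact Morse boundary.
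\end{thmintro}

Thus the boundary is exhausted by sets of rays defined by finitely many inequalities. For general spaces, segments cannot be replaced by rays in (3); see Remark~\ref{rem:rays}.

The best refinement one could hope for is that a single $k$ works for all $M$, at least for finitely presented groups. The boundary would then be exhausted by one parameter, as it is for CAT(0) spaces by the contraction constant. We disprove this, together with all its transfinite weakenings, by means of the following construction.

\begin{thmintro}\label{thm:slopes}
For every relatively closed subset $V$ of $\Q\cap[0,1]$, each of the finitely generated groups $G$ associated with $V$ in Section~\ref{sec:groups} satisfies
\[
\mb G\text{ is $\sigma$-compact}\iff G\text{ is MLTG}\iff V\text{ is compact}.
\]
If $V$ is decidable, then $G$ can be chosen finitely presented and with solvable word problem.
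\end{thmintro}

Theorem~\ref{thm:slopes} takes up most of the paper. The case $V=\Q\cap[0,1]$ gives a finitely presented group whose Morse boundary is not $\sigma$-compact, as requested in \cite[Question~2]{HSZ}. The compact case is the more delicate one, because it requires control of \emph{all} Morse geodesics in a group built from a Higman embedding.

The construction has three stages. We first build a group $H$ in which long pieces of the periodic word of slope $p/q\in V$ have parallel copies, at a distance about $q$ times their length. This imitates the long relators in Zbinden's small cancellation examples \cite{Zbi}. Next, we embed $H$ in a finitely presented group, using \cite{Ols,BORS}, and pass to a diagonal copy of $H$, the intersections of whose conjugates do not depend on the embedding. (The malnormal embedding theorem of Wagner \cite{Wag} could serve the same purpose, but we do not use it.) Finally, a direct product with $\Z$ and an HNN extension force all Morse geodesics to make steady progress in a tree, where we study them through their stabilizers.

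\subsection{Applications to complexity}
By a classical theorem of Hurewicz, the compact subsets of $\Q$ form a complete coanalytic set; see \cite{Kec}. Theorem~\ref{thm:slopes} transfers this phenomenon to groups and determines how hard $\sigma$-compactness is to recognize.

\begin{thmintro}\label{thm:complexity}
The finite presentations of groups with $\sigma$-compact Morse boundary form a $\Pi^1_1$-complete set. In the space of marked groups on nine generators, the groups with $\sigma$-compact Morse boundary form a complete coanalytic set. The same holds for the MLTG property.
\end{thmintro}

Completeness refers to computable many-one reductions in the first statement and to Borel reductions in the second. In particular, no Borel condition characterizes MLTG groups, and no arithmetical or even hyperarithmetical condition characterizes the finitely presented ones.

Condition (2) of Theorem~\ref{thm:spaces} says that a certain tree $\mc D(G)$ has no infinite branch. Its nodes are the finite lists of bounds which fail to force uniform Morseness (Definition~\ref{def:tree}). Its ordinal height measures how $k$ depends on $M$, and is finite if one $k$ works for all $M$.

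\begin{corintro}\label{cor:ordinals}
The supremum of the heights of $\mc D(G)$ over finitely generated MLTG groups is the first uncountable ordinal $\omega_1$. Over finitely presented MLTG groups, it is the first non-computable ordinal $\omega_1^{\mathrm{CK}}$.
\end{corintro}

\subsection{Further questions}
We have made no attempt to control higher finiteness properties, and Corollary~\ref{cor:ordinals} does not compute the height for any given group.

\begin{ques}
Does Corollary~\ref{cor:ordinals} hold with supremum $\omega_1^{\mathrm{CK}}$ for groups with a finite classifying space?
\end{ques}

\begin{ques}
For compact $V$, is the Cantor--Bendixson rank of $V$ a quasi-isometry invariant of the groups in Theorem~\ref{thm:slopes}?
\end{ques}

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation and conventions.} We write $\N=\{1,2,\dots\}$. The space $X$ is geodesic, but is not assumed to be proper. A \emph{segment} is a path with compact domain, and $\gamma[s,t]$ is the restriction of $\gamma$ to $[s,t]$. The length of a geodesic $\sigma$ is $|\sigma|$.

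\subsection{Morse geodesics}
For $q\in\N$, a \emph{$q$--quasi-geodesic} is a continuous path $\lambda$ such that $|t-s|/q-q\le d(\lambda(s),\lambda(t))\le q|t-s|+q$ for all $s,t$.

\begin{defn}\label{def:morse}
For a path $\gamma$ and $q\in\N$, let $\mu_\gamma(q)$ be the supremum of $d(x,\gamma[s,t])$ over all $s\le t$ and all points $x$ on $q$--quasi-geodesics from $\gamma(s)$ to $\gamma(t)$. A \emph{Morse gauge} is a function $M\colon\N\to\N$, and $\gamma$ is \emph{$M$--Morse} if $\mu_\gamma\le M$. A family of paths is \emph{uniformly Morse} if one gauge works for all its members.
\end{defn}

Using integer constants and arbitrary functions changes none of the notions of \cite{HSZ}. The quantity $\mu_\gamma(q)$ is non-decreasing in $q$, and is the supremum of $\mu_\sigma(q)$ over the subsegments $\sigma$ of $\gamma$. If the endpoints of a $q$--quasi-geodesic are at most $L$ apart, its domain has length at most $q(L+q)$. Hence
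\begin{equation}\label{eq:short}
\mu_\gamma(q)\le q^2(L+q)+q\qquad\text{if $\gamma$ has diameter at most $L$.}
\end{equation}
In particular, every segment is Morse. The next lemma is standard and does not use properness; see \cite[Section~2]{Cor} and \cite[Section~2]{RST}.

\begin{lem}\label{lem:close}
For every gauge $M$ and $Q\in\N$ there are a constant $D$ and a gauge $M'$ with the following property. Let $\gamma,\gamma'$ be $Q$--quasi-geodesic segments whose corresponding endpoints are at most $Q$ apart. If $\gamma$ is $M$--Morse, then $\gamma'$ is $M'$--Morse and $d_{\mathrm{Haus}}(\gamma,\gamma')\le D$.
\end{lem}

We also need a well-known surgery, versions of which appear in \cite{DSZ,AZ}.

\begin{lem}\label{lem:surgery}
Let $\lambda$ be a $q$--quasi-geodesic segment, and let $a'=\lambda(u)$ and $b'=\lambda(v)$ be points of $\lambda$ closest to $a,b\in X$. Suppose that $d(a,b)\ge2(d(a,a')+d(b,b'))$. Then the path which follows $[a,a']$, then $\lambda$ from $u$ to $v$, and then $[b',b]$ is a $3q$--quasi-geodesic.
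\end{lem}

\begin{proof}
Only the lower bound needs checking, for points $x,y$ on different pieces. If $x\in[a,a']$ and $y\in\lambda$, then $d(x,a')\le d(x,y)$, so $d(a',y)\le2d(x,y)$. The other end is symmetric. If $x\in[a,a']$ and $y\in[b',b]$, the hypothesis gives $d(a,a')+d(b,b')\le d(x,y)$, so $d(a',b')\le2d(x,y)$. In each case the parameters of $x$ and $y$ differ by at most $(1+2q)d(x,y)+q^2$.
\end{proof}

The following criterion is due to Dru\c{t}u, Mozes and Sapir \cite[Proposition~3.24]{DMS}; see \cite{ADT} for the uniform version.

\begin{lem}[Middle recurrence]\label{lem:recurrence}
A family of geodesics is uniformly Morse if and only if for every $C$ there is $D$ such that the following holds for each subsegment $\sigma$ of each member. Every path of length at most $C|\sigma|$ joining the endpoints of $\sigma$ comes within $D$ of the middle third of $\sigma$.
\end{lem}

\subsection{Morse boundaries and the Morse local-to-global property}
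If $X$ is proper, the stratum $\mb^MX$ consists of the classes of $M$--Morse rays from a fixed basepoint. It is compact, and $\mb X$ is the direct limit of the strata \cite{Cor}. Following \cite{HSZ}, we call $\mb X$ \emph{strongly $\sigma$-compact} if there are gauges $M_1\le M_2\le\cdots$ such that each stratum lies in some $\mb^{M_n}X$.

A path has a property \emph{$L$--locally} if all its restrictions to intervals of length at most $L$ have it.

\begin{defn}[\cite{RST}]
The space $X$ is \emph{MLTG} if for all $M$ and $Q$ there are $L$, $M'$ and $Q'$ such that each path which is $L$--locally an $M$--Morse $Q$--quasi-geodesic is an $M'$--Morse $Q'$--quasi-geodesic.
\end{defn}

This property is a quasi-isometry invariant \cite{RST}. We prove our results on groups for the MLTG property, and use the next theorem only to restate them in terms of boundaries.

\begin{thm}[{\cite[Theorem~1.1]{AZ}}]\label{thm:AZ}
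A finitely generated group is MLTG if and only if its Morse boundary is $\sigma$-compact.
\end{thm}

\subsection{Mechanical words}
For $\alpha\in[0,1]$, let $\omega_\alpha=z_0z_1\cdots$ be the infinite word in the letters $x,y$ with $z_j=y$ exactly when $\lfloor(j+1)\alpha\rfloor>\lfloor j\alpha\rfloor$. This is the classical \emph{mechanical word} of slope $\alpha$.

\begin{lem}\label{lem:words}
Let $\alpha\in[0,1]$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta\neq\alpha$, every common subword of $\omega_\alpha$ and $\omega_\beta$ has length less than $2/|\alpha-\beta|$.
\item If $\alpha$ is rational and $k\in\N$, there are $\ell$ and $\eps>0$ such that, whenever $|\beta-\alpha|<\eps$, every subword of $\omega_\beta$ of length $\ell$ contains the prefix of $\omega_\alpha$ of length $k$.
\end{enumerate}
\end{lem}

\begin{proof}
In a subword of $\omega_\alpha$ of length $\ell$, the number of letters $y$ differs from $\ell\alpha$ by less than $1$. This gives (i).

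For (ii), write $\alpha=p/q$ in lowest terms, and put $\ell=2(k+q)$ and $\eps=1/(q\ell)$. A subword of $\omega_\beta$ of length $\ell$ records the increments of $\lfloor\theta+j\beta\rfloor$ on $0\le j\le\ell$, for some $\theta$. The numbers $\theta+j(\beta-\alpha)$ are monotone in $j$ and meet at most two intervals $[r/q,(r+1)/q)$ with $r\in\Z$. So one such interval contains $k+q+1$ consecutive terms, and for these we have $\lfloor\theta+j\beta\rfloor=\lfloor(r+jp)/q\rfloor$. Since $p$ is invertible modulo $q$, the corresponding $k+q$ letters form a subword of $\omega_\alpha$. As $\omega_\alpha$ has period $q$, this subword contains the required prefix.
\end{proof}

\subsection{Higman embeddings}
Undistorted Higman embeddings were first constructed by Ol'shanskii \cite{Ols}. We use the following version.

\begin{thm}[Consequence of {\cite[Theorem~1.1]{BORS}}]\label{thm:higman}
Every finitely generated group with solvable word problem is an undistorted subgroup of a finitely presented group with solvable word problem.
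\end{thm}

\section{Morse local-to-global and sigma-compactness in geodesic spaces}\label{sec:spaces}

This section contains the proof of Theorem~\ref{thm:spaces}. For a set $\mc C$ of segments and a finite sequence $m=(m_1,\dots,m_k)$ in $\N$, put
\[
\mc C(m)=\{\gamma\in\mc C\mid\mu_\gamma(q)\le m_q\text{ for }q=1,\dots,k\}.
\]
We write $M|k$ for $(M(1),\dots,M(k))$. The first step is a diagonal argument.

\begin{lem}\label{lem:diagonal}
For any set $\mc C$ of segments, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every gauge $M$ there is $k$ such that $\mc C(M|k)$ is uniformly Morse.
\item There are gauges $N_1,N_2,\dots$ such that each uniformly Morse subset of $\mc C$ consists of $N_n$--Morse paths for some $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (a). Choose a gauge for each of the countably many sets $\mc C(m)$ which are uniformly Morse. These gauges satisfy (b).

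Assume (b), and suppose that no $\mc C(M|k)$ is uniformly Morse. Pick $\gamma_k\in\mc C(M|k)$ which is not $N_k$--Morse. For fixed $q$, the numbers $\mu_{\gamma_k}(q)$ are finite, and they are at most $M(q)$ once $k\ge q$. So $\{\gamma_k\}$ is uniformly Morse, contradicting (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
Lemma~\ref{lem:diagonal} shows that (2) and (3) are equivalent.

$(1)\Rightarrow(2)$. Given $M$, put $M^+(q)=M(q)+3q^3$. By (1), there is $k\in\N$ such that the geodesics which are $k$--locally $M^+$--Morse are uniformly Morse. Let $\gamma$ be a geodesic with $\mu_\gamma(q)\le M(q)$ for $q\le k$, and let $\sigma$ be a subsegment of length at most $k$. Then $\mu_\sigma(q)\le M(q)$ for $q\le k$, and $\mu_\sigma(q)\le3q^3$ for $q>k$ by \eqref{eq:short}. So $\gamma$ is $k$--locally $M^+$--Morse.

$(3)\Rightarrow(1)$. Fix $M$ and $Q$, and let $\mc C$ be the set of $2Q$--quasi-geodesic segments. By Lemma~\ref{lem:close}, the gauges of a member of $\mc C$ and of a geodesic with the same endpoints control each other. Hence $\mc C$ satisfies Lemma~\ref{lem:diagonal}(b). Applying (a) to $\widetilde M(q)=M(3q)$, we obtain $k$ and a gauge $N$ such that all members of $\mc C(\widetilde M|k)$ are $N$--Morse.

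Let $D_1$ and $N'$ be given by Lemma~\ref{lem:close} for $N$ and $2Q$, and let $D_2$ be given by the same lemma for $N'$ and $\max\{k,2Q\}$. Put
\[
D=\max\{D_1+2Q,D_2\},\qquad L=4Q(Q+4D).
\]
It suffices to show that every path $p\colon[0,T]\to X$ which is $L$--locally an $M$--Morse $Q$--quasi-geodesic belongs to $\mc C(\widetilde M|k)$. This is clear for $T\le L$. For $T>L$ we use induction on $\lceil T\rceil$, so that $p[0,T-1]$ is an $N$--Morse $2Q$--quasi-geodesic.

\emph{Step 1: $p$ is an $N'$--Morse $2Q$--quasi-geodesic.} The path $p$ lies in the $D$--neighbourhood of a geodesic from $p(0)$ to $p(T-1)$. So the continuous function $h(t)=d(p(0),p(t))$ satisfies $|h(t)-h(s)|\ge d(p(s),p(t))-4D$. For $\ell\in[L/2,L]$ we get
\[
|h(t+\ell)-h(t)|\ge\frac{\ell}{Q}-Q-4D\ge\frac{\ell}{2Q}.
\]
By continuity, the sign of $h(t+\ell)-h(t)$ does not depend on $t$. Any interval $[s,t]$ longer than $L$ splits into equal parts of some length $\ell\in[L/2,L]$. Summing over the parts gives
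\[
\frac{t-s}{2Q}\le|h(t)-h(s)|\le d(p(s),p(t))\le2Q(t-s).
\]
Hence $p\in\mc C$. Comparing $p$ with $p[0,T-1]$ in Lemma~\ref{lem:close} shows that $p$ is $N'$--Morse.

\emph{Step 2: $\mu_p(q)\le M(3q)$ for $q\le k$.} This is a self-improvement argument of the kind used in \cite{DSZ,AZ}. Let $\lambda$ be a $q$--quasi-geodesic from $p(s)$ to $p(t)$. We may assume that $t-s>L$. By Step~1, $d_{\mathrm{Haus}}(\lambda,p[s,t])\le D$. Subdivide $s=s_0<\dots<s_n=t$ with gaps in $[L/2,L]$. Let $\lambda(u_i)$ be a point of $\lambda$ closest to $p(s_i)$, where $u_0$ and $u_n$ are the ends of the domain of $\lambda$. We have
\[
d(p(s_i),p(s_{i+1}))\ge\frac{L}{2Q}-Q\ge4D.
\]
By Lemma~\ref{lem:surgery}, the part of $\lambda$ between $u_i$ and $u_{i+1}$ lies on a $3q$--quasi-geodesic joining the ends of the $M$--Morse path $p[s_i,s_{i+1}]$. It is therefore within $M(3q)$ of $p[s,t]$. These parts cover $\lambda$, which completes the induction.

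Finally, a ray is $N$--Morse exactly when all its subsegments are. So if $X$ is proper and (3) holds, the gauges $M_n=\max\{N_1,\dots,N_n\}$ witness strong $\sigma$-compactness.
\end{proof}

\begin{rem}\label{rem:rays}
The following is a variant of an example in \cite{DSZ}. Attach a circle of length $j$ to $[0,\infty)$ at each $j\in\N$. The resulting space is proper and its Morse boundary is a point. Given $L$, all sufficiently long circles are $L$--locally $M$--Morse geodesics for $M(q)=3q^3$. For $q\ge L$ this is \eqref{eq:short}, and for $q<L$ the relevant quasi-geodesics stay in a ball which is a tree. So the space is not MLTG.
\end{rem}

\section{The Morse local-to-global property in groups built from slopes}\label{sec:groups}

In this section we prove Theorem~\ref{thm:slopes}. Fix once and for all a computable sequence $(\alpha_i)_{i\in\N}$ in $\Q\cap[0,1]$ which takes every value infinitely often. Let $q_i$ be the denominator of $\alpha_i$, and let $w_i$ be the prefix of $\omega_{\alpha_i}$ of length
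\[
k_i=\lfloor2^{i-1}/q_i\rfloor.
\]
An integer $n\ge2$ has \emph{level} $i$ if $2^i\le n<2^{i+1}$.

Let $V\subseteq\Q\cap[0,1]$. We define a labelled directed graph $\Lambda=\Lambda_V$ with vertex set $\{2,3,\dots\}$. For each $i$ with $\alpha_i\in V$, it contains the path
\[
2^i\to2^i+1\to\dots\to2^i+k_i,
\]
labelled by $w_i$. There are no other edges. Note that edges preserve levels.

\subsection{Construction of the group $H$}
Let $A$ be the free group on $a_0,a_1,a_2,a_3$, with word length $|\cdot|_A$. For $n$ of level $i$, let $u_n$ be the word in $a_0,a_1$ which spells the lowest $i$ binary digits of $n$, least significant first. Let $\bar u_n$ be $u_n$ written backwards, and put
\[
b_n=u_n\,\bigl(a_2\,a_3^{\,n}\,a_2\,a_3^{\,2^{i+1}-n}\,a_2\bigr)\,\bar u_n.
\]
The word in brackets is the \emph{core} of $b_n$. The length of $b_n$ is $2^{i+1}+2i+3$, so
\begin{equation}\label{eq:length}
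2^i\le|b_n|_A\le32q_ik_i\qquad\text{if $k_i\ge1$.}
\end{equation}
The \emph{head} of $b_n$ is its prefix $u_na_2$, and the \emph{head} of $b_n^{-1}$ is its prefix $(a_2\bar u_n)^{-1}$. A reduced word begins with the head of at most one $b_n^{\pm1}$. Let $B$ be the subgroup generated by all the $b_n$.

\begin{lem}\label{lem:B}
The $b_n$ form a basis of $B$, and $B$ is malnormal in $A$. Let $b=b_{n_1}^{\eps_1}\cdots b_{n_l}^{\eps_l}$ be a non-trivial reduced product, with $\eps_j=\pm1$, and put $\|b\|=\sum_j|b_{n_j}|_A$. Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item The cores of all factors survive free reduction in $A$, and $|b|_A\le\|b\|\le2|b|_A$.
\item If each $n_j+1$ has the same level as $n_j$, then adding $1$ to all the indices changes neither $|b|_A$ nor $\|b\|$.
\item If $c\in A$ and $|b^{-1}c|_A\le|b|_A/2$, then $c$ begins with the head of $b_{n_1}^{\eps_1}$, and $|c|_A\ge2^i$, where $i$ is the level of $n_1$.
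\end{enumerate}
\end{lem}

\begin{proof}
The $b_n$ are positive words, so only adjacent factors of opposite signs can cancel. If $n\ne n'$ have levels $i,i'$, then the longest common prefix and the longest common suffix of $b_n$ and $b_{n'}$ both have length
\[
\min\{i,\,i',\,\nu_2(n-n')\},
\]
where $\nu_2$ is the $2$--adic valuation. Thus cancellation never reaches a core, and the $b_n$ form a basis. A core makes up more than half of its word, which gives (i). The displayed formula gives (ii). In (iii), the words $b$ and $c$ share a prefix of length at least $|b|_A/2\ge2^i\ge i+1$, and the head has length $i+1$.

The Stallings graph of $B$ is a tree with edges labelled $a_0,a_1$, to which the cores are attached as pairwise disjoint arcs. A non-trivial cyclically reduced loop traverses some core, and the label of that core can be read nowhere else in the graph. Since the graph is folded, two such loops with the same label start at the same vertex. This is equivalent to malnormality.
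\end{proof}

Define
\[
H=H_V=\langle A,x,y\mid z^{-1}b_nz=b_{n+1}\text{ for each edge $n\to n+1$ of $\Lambda$ with label $z$}\rangle.
\]
This is an HNN extension of $A$ with stable letters $x,y$. Let $Y_H$ be its Bass--Serre tree. The vertices are the cosets $hA$, and the edges $hA\to hzA$ are directed and labelled by $z\in\{x,y\}$.

For a non-empty reduced word $w$ in $x^{\pm1},y^{\pm1}$, let $B_w$ be generated by those $b_n$ for which $w$ can be read in $\Lambda$ starting at $n$. By Britton's lemma,
\[
A\cap wAw^{-1}=B_w.
\]
By Lemma~\ref{lem:B}(ii), the isomorphism $B_w\to B_{w^{-1}}$ given by $b\mapsto w^{-1}bw$ preserves $|\cdot|_A$ and $\|\cdot\|$. Removing a pinch therefore shortens a word. So \emph{geodesic words in $H$ contain no pinches}, and the word length $|\cdot|_H$ restricts to $|\cdot|_A$ on $A$.

\begin{lem}\label{lem:straighten}
Let $h\in H\setminus A$ satisfy $A\cap hAh^{-1}\neq1$. Then $h=awa'$, where $a,a'\in A$, $|a|_A\le2|h|_H$, and $w$ is a non-empty reduced word which can be read in $\Lambda$. The word $w$ labels the geodesic from $A$ to $hA$ in $Y_H$, and $A\cap hAh^{-1}=aB_wa^{-1}$.
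\end{lem}

\begin{proof}
Take a geodesic word $h=e_0z_1e_1\cdots z_le_l$, with $e_j\in A$ and $z_j\in\{x,y\}^{\pm1}$. It describes the geodesic from $A$ to $hA$, which is fixed by a non-trivial element. For $0<j<l$ this gives $B_{z_j^{-1}}\cap e_jB_{z_{j+1}}e_j^{-1}\ne1$, so $e_j\in B$ by malnormality. We show by induction on $j\le l$ that
\[
z_1e_1\cdots e_{j-1}z_j=bwb',\quad\text{where }w=z_1\cdots z_j,\quad b,b'\in B,\quad\|b\|+\|b'\|\le\sum_{0<m<j}\|e_m\|.
\]
The word $w$ is then reduced, because $bwA$ is at distance $j$ from $A$.

The case $j=1$ is trivial. Assume the claim for some $j<l$, and put $g=b'e_j$ and $z=z_{j+1}$. A non-trivial element fixes $w^{-1}A$, $A$ and $gzA$, and so lies in $B_{w^{-1}}\cap gB_zg^{-1}$. Its axis in the Cayley tree of $B$ lies in both of the subtrees with vertex sets $B_{w^{-1}}$ and $gB_z$. These subtrees therefore meet, so some vertex of the geodesic from $1$ to $g$ belongs to both. That is, $g=g'g''$ with $g'\in B_{w^{-1}}$, $g''\in B_z$ and $\|g\|=\|g'\|+\|g''\|$. Now
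\[
bwgz=b(wg'w^{-1})\cdot wz\cdot(z^{-1}g''z),
\]
which proves the claim for $j+1$.

For $j=l$, take $a=e_0b$ and $a'=b'e_l$. The bound on $|a|_A$ follows from Lemma~\ref{lem:B}(i). Finally, $aB_wa^{-1}=A\cap hAh^{-1}$ is non-trivial, so $w$ can be read in $\Lambda$.
\end{proof}

\begin{lem}\label{lem:fix}
Let $1\neq a\in A$. The fixed set of $a$ in $Y_H$ is either a vertex, or a finite directed path labelled by a subword of $\omega_\beta$ for some $\beta\in V$. All non-trivial powers of $a$ have the same fixed set and the same centralizer in $H$, and this centralizer lies in $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:straighten}, each non-trivial geodesic in the fixed set is, up to reversal, a directed path labelled by a subword of some $w_i$ with $\alpha_i\in V$. In particular the fixed set does not branch. If $a$ fixes $hA\neq A$, then $a$ is conjugate in $A$ to a cyclically reduced product of the generators of $B_w$, with $w$ as in that lemma. The cores of this product survive cyclic reduction. So $|a|_A\ge2^i$ for some $i$ such that $w$ has length at most $k_i$. Hence the fixed set is bounded, and it is a finite directed path.

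The edge groups $B_z$ are free factors of $B$, so they are malnormal in $A$ and closed under taking roots in $A$. Therefore $a^m$ has the same fixed set as $a$ for $m\neq0$. An element commuting with $a^m$ preserves this finite directed path, so it fixes the path pointwise and lies in $A$. In the free group $A$, the elements $a$ and $a^m$ have the same centralizer.
\end{proof}

\subsection{Construction of the group $G$}
Let $U$ be any finitely generated group containing $H$ as an undistorted subgroup. Let $K=(H\times H)\rtimes\langle s\rangle$, where the involution $s$ exchanges the factors. Identify $H\le U$ with $H\times1\le K$, and put
\begin{equation}\label{eq:P}
P=U*_HK=\langle U,s\mid s^2,\ [g,sg's]\text{ for }g,g'\in\{a_0,a_1,a_2,a_3,x,y\}\rangle.
\end{equation}
Let $\delta\colon H\to P$ be the diagonal embedding $\delta(h)=(h,h)=hshs$. Define
\begin{equation}\label{eq:G}
E=\delta(A),\qquad W=P\times\Z,\qquad G=\langle W,t\mid[t,E]=1\rangle.
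\end{equation}
These are the groups \emph{associated with $V$}. Since $E$ is finitely generated, $G$ is finitely presented whenever $U$ is.

Choose a finite generating set of $P$ containing $s$, $\delta(x)$ and $\delta(y)$. Add $t$ and a generator of $\Z$, and write $|\cdot|$ for the resulting word length on $G$. The retraction $G\to W$ killing $t$, and the retraction $r\colon G\to P$ killing $t$ and $\Z$, do not increase length. The natural homomorphism $P\to(U\times U)\rtimes\langle s\rangle$ shows that $\delta(H)$ is undistorted. So there is $\kappa$ with
\begin{equation}\label{eq:kappa}
\kappa^{-1}|h|_H\le|\delta(h)|\le\kappa|h|_H\qquad\text{for all }h\in H.
\end{equation}
The next lemma is the reason that we need no further information about $U$.

\begin{lem}\label{lem:P}
Let $1\ne a\in A$ and $p\in P$. Then $p^{-1}\delta(a)p\in E$ if and only if $p=(h,h')s^\eps\in K$ with $h^{-1}ah=h'^{-1}ah'\in A$.
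\end{lem}

\begin{proof}
Both coordinates of $\delta(a)$ are non-trivial, so $\delta(a)$ is not conjugate in $K$ into $H\times1$. Hence it fixes only the vertex $K$ in the Bass--Serre tree of $U*_HK$. If $p^{-1}\delta(a)p\in E$, then $\delta(a)$ fixes $pK$, so $p\in K$. For $p\in K$ the statement is immediate.
\end{proof}

\subsection{Morse geodesics in $G$}
By Lemma~\ref{lem:close}, it suffices to consider geodesics whose endpoints are vertices of the Cayley graph. Let $Y_G$ be the Bass--Serre tree of the HNN extension \eqref{eq:G}, and let $\pi(g)=gW$ be the projection to it. Deleting the two letters $t^{\pm1}$ from a pinch does not change the element represented. So geodesic words in $G$ contain no pinches, and geodesics project to geodesics of $Y_G$.

A geodesic is \emph{$R$--transverse} if any $R$ consecutive edges of it include a $t$--edge. In that case, vertices at distance $m$ on it have projections at distance at least $\lfloor m/R\rfloor$. The subgroup $W$ is isometrically embedded. It is a product of two infinite groups, so it contains no Morse ray, and by the Arzel\`a--Ascoli theorem its $M$--Morse segments have bounded length. Hence \emph{for every $M$ there is $R\in\N$ such that all $M$--Morse geodesics of $G$ are $R$--transverse.}

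Let $\sigma$ be a geodesic, and let $v_1,\dots,v_n$ be the vertices at which it enters its successive $t$--edges. The \emph{turns} of $\sigma$ are the elements $g_j=r(v_j^{-1}v_{j+1})\in P$. Write $\Stab(\sigma)$ for the pointwise stabilizer of $\pi(\sigma)$ in $G$. If $n\ge1$, this group equals $\bigcap_jv_jEv_j^{-1}$. Since $t$ centralizes $E$ and $\Z$ is central in $W$, induction on $n$ gives
\begin{equation}\label{eq:stab}
v_1^{-1}\Stab(\sigma)v_1=\{c\in E\mid(g_1\cdots g_j)^{-1}c\,(g_1\cdots g_j)\in E\text{ for all }j<n\}.
\end{equation}

We first give an obstruction to being Morse. Let $\tau(f)=\lim_m|f^m|/m$ be the stable length of $f\in G$. It is a conjugacy invariant and satisfies $\tau(f)\le d(v,fv)$ for every $v\in G$.

\begin{lem}\label{lem:parallel}
For all $M$ and $C$ there is $D$ with the following property. If $\sigma$ is an $M$--Morse geodesic starting at $v$, and $f\in\Stab(\sigma)$ satisfies $d(v,fv)\le C|\sigma|$, then $\tau(f)\le D$.
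\end{lem}

\begin{proof}
Since $\tau(f)\le C|\sigma|$, we may assume that $\sigma$ is long in terms of $M$ and $C$. It is $R$--transverse for some $R=R(M)$. Let $v'$ be its last vertex. Go from $v$ to $fv$ by a geodesic in $vW$, follow $f\sigma$, and go from $fv'$ to $v'$ by a geodesic in $v'W$. This path has length at most $(2C+3)|\sigma|$. By Lemma~\ref{lem:recurrence}, one of its vertices lies within $D_0=D_0(M,C)$ of a vertex $u$ in the middle third of $\sigma$.

As $\sigma$ is long and $R$--transverse, that vertex is not in $vW\cup v'W$. So it equals $fu'$ for some vertex $u'$ of $\sigma$. Now $\pi(u')=\pi(fu')$ is within $D_0$ of $\pi(u)$, whence $d(u,u')\le R(D_0+1)$. Thus $\tau(f)\le d(u',fu')\le R(D_0+1)+D_0$.
\end{proof}

For the opposite direction, let $\sigma$ have $n\ge1$ $t$--edges and turns $g_j$. The \emph{cost} of $(c_1,\dots,c_n)\in E^n$ along $\sigma$ is
\[
\sum_{j<n}|c_j^{-1}g_jc_{j+1}|+|c_n|.
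\]

\begin{lem}\label{lem:cost}
Let $\mc F$ be a family of $R$--transverse geodesics which is closed under taking subsegments. Suppose that for every $C$ there is $D$ such that, along any member of $\mc F$, each tuple $(c_1,\dots,c_n)$ with $\min_j|c_j|\ge D$ has cost at least $Cn$. Then $\mc F$ is uniformly Morse.
\end{lem}

\begin{proof}
We verify the condition of Lemma~\ref{lem:recurrence}. Let $\lambda$ be a path of length at most $C\ell$ joining the ends of a subsegment of length $\ell$. We may assume that $\ell\ge18R$. The middle third then contains some $\sigma\in\mc F$ with $n\ge\ell/(6R)$ $t$--edges, entered at $v_1,\dots,v_n$.

The projection of $\lambda$ crosses all edges of $\pi(\sigma)$, and the first crossings occur in order. So $\lambda$ passes, in order, through vertices $v_jc_j$ with $c_j\in E$. Applying $r$ gives $|c_j^{-1}g_jc_{j+1}|\le d(v_jc_j,v_{j+1}c_{j+1})$. Also $|c_n|=d(v_n,v_nc_n)\le(C+1)\ell$. The cost is therefore at most $(2C+1)\ell\le6R(2C+1)n$. By hypothesis, some $|c_j|=d(v_j,v_jc_j)$ is bounded in terms of $C$ and $\mc F$ only.
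\end{proof}

The first application is a variant of the argument for acylindrical actions on trees in \cite{DMS}.

\begin{lem}\label{lem:barrier}
For $R,L\in\N$, let $\mc F_{R,L}$ be the family of $R$--transverse geodesics in which every subsegment with $L$ $t$--edges has trivial stabilizer. Then $\mc F_{R,L}$ is uniformly Morse.
\end{lem}

\begin{proof}
Fix $C$. Consider a member of $\mc F_{R,L}$ with exactly $L$ $t$--edges, and a tuple $(c_1,\dots,c_L)$ in $E$ with
\begin{equation}\label{eq:block}
\sum_{j<L}|c_j^{-1}g_jc_{j+1}|\le2CL.
\end{equation}
There are finitely many possibilities for the list $(g_j,\,c_j^{-1}g_jc_{j+1})_{j<L}$, and this list determines $c_1$. Indeed, if $(c_j')$ gives the same list, then $g_j^{-1}(c_j'c_j^{-1})g_j=c_{j+1}'c_{j+1}^{-1}$ for all $j<L$, so $c_1'c_1^{-1}=1$ by \eqref{eq:stab}. Hence there is $D\ge CL$ such that \eqref{eq:block} forces $|c_1|<D$.

Now take any member of $\mc F_{R,L}$ and a tuple $(c_1,\dots,c_n)$ with $\min_j|c_j|\ge D$. If $n<L$, the cost is at least $|c_n|\ge Cn$. Otherwise, there are at least $n/(2L)$ disjoint blocks of $L$ consecutive indices, and each contributes more than $2CL$. So Lemma~\ref{lem:cost} applies.
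\end{proof}

\subsection{Compact sets of slopes}

\begin{prop}\label{prop:compact}
If $V$ is compact, then $G$ is MLTG.
\end{prop}

\begin{proof}
We show that for each $M$, the $M$--Morse geodesics lie in a single family $\mc F_{R,L}$. By Lemma~\ref{lem:barrier}, this gives condition (3) of Theorem~\ref{thm:spaces}.

Suppose that this fails for $M$. Then there are arbitrarily long $M$--Morse geodesics with non-trivial stabilizer. After trimming, translating and passing to a limit, we get an $M$--Morse ray $\gamma$ which starts at $1$ with a $t$--edge, and all of whose initial segments have non-trivial stabilizer. Let $v_1=1,v_2,\dots$ be the vertices at which $\gamma$ enters its $t$--edges. By \eqref{eq:stab} and Lemma~\ref{lem:P}, we can write $r(v_j)=(h_j,h_j')s^{\eps_j}$, and all the groups
\[
S_n=\{a\in A\mid a\text{ fixes }h_jA\text{ and commutes with }h_j'h_j^{-1}\text{ for all }j\le n\}
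\]
are non-trivial. The stabilizer of an initial segment with $n$ $t$--edges is $\delta(S_n)$.

\emph{Step 1: $\bigcap_nS_n=1$.} Suppose that $a\ne1$ lies in every $S_n$. Then $f=\delta(a)^m$ lies in $\Stab(\gamma[0,m])$ and satisfies $|f|\le|\delta(a)|\,m$. By \eqref{eq:kappa} we have $\tau(f)\ge m/\kappa$. For large $m$ this contradicts Lemma~\ref{lem:parallel}.

\emph{Step 2: $h_j=h_j'$ for all $j$.} Suppose that $g=h_j'h_j^{-1}\ne1$. This element centralizes $S_j\neq1$, so $g\in A$ by Lemma~\ref{lem:fix}. As $A$ is free, $S_j$ is cyclic, say $S_j=\langle a\rangle$. For each $n\ge j$, a non-trivial power of $a$ lies in $S_n$. Then $a\in S_n$ by Lemma~\ref{lem:fix}, contradicting Step~1.

\emph{Step 3: finding a slope.} By Step~2, $S_n$ is the pointwise stabilizer of $h_1A,\dots,h_nA$ in $Y_H$. By Step~1, there are infinitely many distinct vertices $h_jA$. By Lemma~\ref{lem:fix}, their convex hull $Z$ is a directed ray or line, each finite subpath of which spells a subword of $\omega_\beta$ for some $\beta\in V$. Take longer and longer subpaths. Since $V$ is compact, a subsequence of the corresponding slopes converges to some $\alpha\in V$. By Lemma~\ref{lem:words}(ii), for every $i$ with $\alpha_i=\alpha$ there is a subpath $J_i$ of $Z$ labelled by $w_i$.

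\emph{Step 4: finding a parallel copy.} Since $\gamma$ is $R$--transverse for some $R$, and $s$ centralizes $\delta(H)$, inequality \eqref{eq:kappa} gives $R'$ such that $|h_j^{-1}h_l|_H\le R'|l-j|$ for all $j,l$. In particular, the vertices $h_jA$ move along $Z$ in steps of size at most $R'$.

Take $i$ with $\alpha_i=\alpha$ and $k_i>4R'$. As $J_i$ lies in the convex hull of the vertices $h_jA$, there is an interval of indices on which they stay in $J_i$ and come within $R'$ of both its ends. Let $j<l$ be indices in this interval at which the two extreme positions are attained. Then $h_mA$ lies between $h_jA$ and $h_lA$ for $j\le m\le l$, and
\begin{equation}\label{eq:cross}
R'(l-j)\ge k_i-2R'\ge k_i/2.
\end{equation}
By Lemma~\ref{lem:straighten}, $h_j^{-1}h_l=awa'$, where $|a|_A\le2R'(l-j)$ and $w$ or $w^{-1}$ is a subword of $w_i$. Since $\alpha_i\in V$, the word $w$ can be read in $\Lambda$ from a vertex $n$ of level $i$. Then $ab_na^{-1}$ fixes $A$ and $h_j^{-1}h_lA$, and hence fixes $h_j^{-1}h_mA$ for $j\le m\le l$.

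Let $\sigma$ be the part of $\gamma$ from $v_j$ to $v_l$. By \eqref{eq:stab}, the element $f=v_j\delta(ab_na^{-1})v_j^{-1}$ lies in $\Stab(\sigma)$. By \eqref{eq:length}, \eqref{eq:kappa} and \eqref{eq:cross},
\[
d(v_j,fv_j)\le\kappa\bigl(4R'(l-j)+32q_ik_i\bigr)\le\kappa R'(4+64q_i)\,|\sigma|.
\]
The constant on the right does not depend on $i$, because $q_i$ is the denominator of $\alpha$. On the other hand, $b_n$ is a positive word, so $\tau(f)\ge2^i/\kappa$. Since $i$ can be arbitrarily large, this contradicts Lemma~\ref{lem:parallel}.
\end{proof}

\subsection{Sets of slopes with an irrational limit}
For a positive word $w=z_1\cdots z_n$ in $x,y$, let $\gamma_w$ be the path from $1$ labelled $t\,\delta(z_1)\,t\,\delta(z_2)\cdots t\,\delta(z_n)$. Any word without pinches representing the same element has $n$ letters $t$, and the $j$th of them is followed by an element of $E\delta(z_j)E$, which is non-trivial. So $\gamma_w$ is a geodesic. It is $2$--transverse, with turns $\delta(z_j)$.

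\begin{lem}\label{lem:morsewords}
Let $\mc W$ be a set of positive words in $x,y$. Suppose that for each $\alpha\in V$, the subwords of $\omega_\alpha$ which occur in members of $\mc W$ have bounded length. Then $\{\gamma_w\mid w\in\mc W\}$ is uniformly Morse.
\end{lem}

\begin{proof}
If $\alpha_i\in V$, let $\rho_i$ be the largest length of a subword of $w_i$ occurring in a member of $\mc W$. Otherwise put $\rho_i=0$. We have $\rho_i\le2^i/q_i$, and by hypothesis $\rho_i$ is bounded on each set $\{i\mid q_i\le q\}$. So $\rho_i/2^i\to0$, and the function $\rho(m)=\max\{\rho_i\mid2^i\le m\}$, defined for $m\ge2$, is sublinear.

We apply Lemma~\ref{lem:cost} to the subsegments of the $\gamma_w$. By \eqref{eq:kappa}, costs may be computed in $H$. So let $z_1\cdots z_{n-1}$ occur in a member of $\mc W$, and let $c_1,\dots,c_n\in A$ have length at least $D\ge2$. Put $d_j=|c_j^{-1}z_jc_{j+1}|_H$ for $j<n$, and $d_n=|c_n|_A$. Call $j$ \emph{cheap} if $d_j\le|c_j|_A/4$. The index $n$ is not cheap.

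Let $j$ be cheap. Since geodesic words contain no pinches, $c_j^{-1}z_jc_{j+1}=ez_je'$ with $e,e'\in A$ and $|e|_A+|e'|_A<d_j$. Then $b=c_je$ lies in $B_{z_j}$, and $b'=z_j^{-1}bz_j$ satisfies $c_{j+1}=b'e'$. Moreover,
\[
|b'|_A=|b|_A\ge|c_j|_A-d_j\ge3d_j.
\]
Let $b_m^\eps$ be the first factor of $b$, and let $i$ be the level of $m$. Then $\Lambda$ has an edge $m\to m+1$ labelled $z_j$, and the first factor of $b'$ is $b_{m+1}^\eps$. By Lemma~\ref{lem:B}(iii), the word $c_j$ begins with the head of $b_m^\eps$, the word $c_{j+1}$ begins with the head of $b_{m+1}^\eps$, and $|c_{j+1}|_A\ge2^i$.

A word begins with at most one head. So if $j<l$ and $j,\dots,l-1$ are all cheap, the corresponding edges form a path in $\Lambda$, at a level $i$ with $2^i\le|c_l|_A$. This path spells $z_j\cdots z_{l-1}$, whence $l-j\le\rho(|c_l|_A)$.

Cut $\{1,\dots,n\}$ into blocks after each index which is not cheap. The block ending at $l$ has at most $\rho(|c_l|_A)+1$ elements, and it contributes at least $d_l>|c_l|_A/4$ to $\sum_jd_j$. Given $C$, choose $D$ such that $m/4\ge C(\rho(m)+1)$ for all $m\ge D$. Then $\sum_jd_j\ge Cn$, as required.
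\end{proof}

\begin{prop}\label{prop:irrational}
If $V$ has an irrational accumulation point, then $G$ is not MLTG.
\end{prop}

\begin{proof}
For $\alpha\in V$, the family $\{\gamma_{w_i}\mid\alpha_i=\alpha\}$ is not uniformly Morse. Indeed, for large such $i$, the element $f=\delta(b_{2^i})$ lies in $\Stab(\gamma_{w_i})$ by \eqref{eq:stab}. It satisfies $|f|\le16\kappa q_i|\gamma_{w_i}|$ and $\tau(f)\ge2^i/\kappa$, so Lemma~\ref{lem:parallel} applies.

Let $\beta_k\in V$ converge to an irrational number, and let $N_1,N_2,\dots$ be any gauges. Choose a prefix $w^{(k)}$ of $\omega_{\beta_k}$ such that $\gamma_{w^{(k)}}$ is not $N_k$--Morse. For each $\alpha\in V$, the distances $|\beta_k-\alpha|$ are bounded away from $0$ for large $k$. By Lemma~\ref{lem:words}(i), the set $\{w^{(k)}\}$ satisfies the hypothesis of Lemma~\ref{lem:morsewords}. So the $\gamma_{w^{(k)}}$ are uniformly Morse, and condition (3) of Theorem~\ref{thm:spaces} fails.
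\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
A relatively closed subset of $\Q\cap[0,1]$ is either compact or has an irrational accumulation point. The equivalences thus follow from Propositions~\ref{prop:compact} and~\ref{prop:irrational} and Theorem~\ref{thm:AZ}.

If $V$ is decidable, then Lemma~\ref{lem:B}(i) reduces membership in $B_z$ to a finite search, so $H$ has solvable word problem. Take $U$ from Theorem~\ref{thm:higman}. Then $G$ is finitely presented. In a group with solvable word problem, membership in an undistorted subgroup is decidable. Applying this to $H\le U$, $H\le K$ and then $E\le W$, the normal form theorems solve the word problem in $P$ and in $G$.
\end{proof}

\section{Complexity of sigma-compactness}\label{sec:complexity}

In this section we prove Theorem~\ref{thm:complexity} and Corollary~\ref{cor:ordinals}. A \emph{tree} now means a set of finite sequences in $\N$ which is closed under initial segments. It is \emph{well-founded} if it has no infinite branch, and it then has a countable ordinal height. We use the following classical facts; see \cite{Kec,Sac}.
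\begin{itemize}
\item The well-founded trees form a complete coanalytic set. For each $\xi<\omega_1$, those of height at most $\xi$ form a Borel set.
\item There is a uniformly computable sequence of trees $(T_e)_{e\in\N}$ for which $\{e\mid T_e\text{ is well-founded}\}$ is $\Pi^1_1$-complete.
\item A well-founded arithmetical tree has height less than $\omega_1^{\mathrm{CK}}$. In a uniformly arithmetical sequence of trees, the indices of those of height at most a fixed $\xi<\omega_1^{\mathrm{CK}}$ form a hyperarithmetical set.
\end{itemize}

\subsection{The upper bound}
Let $G$ be a marked group. For a geodesic word $w$, define $\mu'_w(q)$ like $\mu_w(q)$, but using only quasi-geodesics which are edge paths parametrized by arc length. By the usual taming of quasi-geodesics \cite[Lemma~III.H.1.11]{BH}, a family of geodesic words is uniformly Morse if and only if $\mu'_w(q)$ is bounded on it for each $q$.

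\begin{defn}\label{def:tree}
The tree $\mc D(G)$ consists of the sequences $(m_1,\dots,m_k)$ for which the geodesic words $w$ with $\mu'_w(j)\le m_j$ for all $j\le k$ are not uniformly Morse.
\end{defn}

\begin{lem}\label{lem:upper}
The group $G$ is MLTG if and only if $\mc D(G)$ is well-founded. The map $G\mapsto\mc D(G)$ is Borel. If $G$ is given by a finite presentation, then $\mc D(G)$ is arithmetical, uniformly in the presentation.
\end{lem}

\begin{proof}
The proof of Lemma~\ref{lem:diagonal} applies verbatim to $\mu'$, so the first statement follows from Theorem~\ref{thm:spaces}. A sequence $(m_1,\dots,m_k)$ lies in $\mc D(G)$ if and only if
\[
\exists q\ \forall n\ \exists w:\quad w\text{ is geodesic},\quad\mu'_w(j)\le m_j\text{ for all }j\le k,\quad\mu'_w(q)>n.
\]
The condition after the quantifiers is decided by finitely many queries to the word problem of $G$.
\end{proof}

\subsection{The lower bound}
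For a tree $T$, let $V_T$ be the set of continued fractions $[0;n_1,\dots,n_k]$ with $(n_1,\dots,n_k)\in T$, where the empty sequence gives $0$. A rational number has at most two such expansions, so membership in $V_T$ is decided by at most two queries to $T$.

\begin{lem}\label{lem:trees}
A group associated with $V_T$ is MLTG if and only if $T$ is well-founded.
\end{lem}

\begin{proof}
An infinite branch of $T$ gives a sequence in $V_T$ converging to an irrational number, and Proposition~\ref{prop:irrational} applies.

Let $T$ be well-founded and take a sequence of its nodes. We pass repeatedly to subsequences on which the first entry, then the second, and so on, is constant. This process must stop. So some subsequence is either constant, or has the form $(n_1,\dots,n_k,m_j,\dots)$ with $n_1,\dots,n_k$ fixed and $m_j\to\infty$. In the second case, the values converge to $[0;n_1,\dots,n_k]\in V_T$. Thus $V_T$ is compact, and Proposition~\ref{prop:compact} applies.
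\end{proof}

Write $V_e=V_{T_e}$ and $H_e=H_{V_e}$. The next lemma lets us apply Theorem~\ref{thm:higman} just once, so that we do not need an effective version of it.

\begin{lem}\label{lem:universal}
There is a finitely presented group $U$ which contains every $H_e$ as an undistorted subgroup, in such a way that words for the six generators of $H_e$ can be computed from $e$.
\end{lem}

\begin{proof}
In the free group $A*\langle\theta\rangle$, the subgroups $A_e=\theta^eA\theta^{-e}$, for $e\in\N$, generate their free product $A_\infty$. Let $U_0$ be the HNN extension of $A*\langle\theta\rangle$ with stable letters $x,y$ and relations
\[
z^{-1}(\theta^eb_n\theta^{-e})z=\theta^eb_{n+1}\theta^{-e},
\]
one for each $e$ and each edge $n\to n+1$ of $\Lambda_{V_e}$ with label $z$. The sets $V_e$ are uniformly decidable, so $U_0$ has solvable word problem, as in the proof of Theorem~\ref{thm:slopes}. By Lemma~\ref{lem:B}(ii), the isomorphisms between associated subgroups preserve word length. So geodesic words in $U_0$ contain no pinches.

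The associated subgroups lie in $A_\infty$. Hence $\langle A_\infty,x,y\rangle$ is the HNN extension of $A_\infty$ with the same relations. Killing all $A_{e'}$ with $e'\ne e$ retracts it onto $\langle A_e,x,y\rangle\cong H_e$. Let $f_0z_1f_1\cdots z_lf_l$ be a geodesic word in $U_0$ for an element $h\in H_e$, with $f_j\in A*\langle\theta\rangle$. By the normal form theorem, each $f_j$ lies in $A_\infty$. The retraction sends $f_j$ to an element of $A_e\cong A$ whose length in $A$ is at most the length of $f_j$. Therefore $|h|_{H_e}\le|h|_{U_0}$. Now apply Theorem~\ref{thm:higman} to $U_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
By Theorem~\ref{thm:AZ}, it suffices to treat the MLTG property. Lemma~\ref{lem:upper} shows that it is $\Pi^1_1$ for finite presentations and coanalytic for marked groups.

Let $G_e$ be the group associated with $V_e$ and the group $U$ of Lemma~\ref{lem:universal}. Formulas \eqref{eq:P} and \eqref{eq:G} give a finite presentation of $G_e$ which is computable from $e$. By Lemma~\ref{lem:trees}, $G_e$ is MLTG exactly when $T_e$ is well-founded. This proves the first statement.

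For an arbitrary tree $T$, let $G_T$ be the group associated with $V_T$ and $U=H_{V_T}$. Mark it by the six generators of $H_{V_T}$, the elements $s$ and $t$, and the generator of $\Z$. A word is trivial in $G_T$ exactly when this follows from finitely many defining relations, which is an open condition on $T$. So $T\mapsto G_T$ is Borel. By Lemma~\ref{lem:trees}, it reduces well-foundedness to the MLTG property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ordinals}]
By Lemma~\ref{lem:upper}, all the heights are countable, and those of finitely presented groups are less than $\omega_1^{\mathrm{CK}}$. A countable bound on the heights would make the set of marked MLTG groups Borel. A computable bound for finitely presented groups would make the set of finite presentations of MLTG groups hyperarithmetical. Both contradict Theorem~\ref{thm:complexity}.
\end{proof}

\end{document}
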